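\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[Non-Gaussian corrections in local laws]{Non-Gaussian corrections in local laws for Wigner matrices: a short static proof}
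\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and Kolupaiev recently found the non-Gaussian corrections to the fluctuations of the resolvent trace of a Wigner matrix, on global and mesoscopic scales in the bulk. We give a short proof of their theorem from the entrywise local semicircle law. We show that one integration by parts identity acts boundedly in a weighted norm on polynomials in resolvent entries, and we deduce the theorem from the resulting loop equations. No flow, comparison argument or computer calculation is used. The proof also removes their assumption on the support of the entries and the factor $N^\xi$ in their error term.
\end{abstract}

\maketitle

{\footnotesize
\textit{Keywords:} Wigner Matrix, Local Law, Cumulant Expansion, Loop Equations.

\textit{2020 Mathematics Subject Classification:} 60B20, 15B52.\par}

\section{Introduction}

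Consider a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) Wigner matrix $W$ of size $N$. Let $G(z)=(W-z)^{-1}$ be its resolvent, and let $m(z)$ be the Stieltjes transform of the semicircle law, so that $m^2+zm+1=0$ and $\Im m\,\Im z>0$. For $z=E+\ii\eta$ with $|E|<2$ and $N^{-1}\ll\eta\lesssim1$, the random variable
\begin{equation}\label{eq:X}
X:=\eta\Tr\,[G(z)-m(z)]
\end{equation}
is asymptotically Gaussian \cite{KKP,HK17}. Its cumulants of order $r\ge3$ measure the speed of this convergence.

On the global scale $\eta\sim1$ the speed is governed by the diagonal of $W$. Bao and He \cite{BH} showed this for the Kolmogorov distance of smooth linear statistics, and Bao and Munoz George \cite{BM} proved the optimal bound $N^{1-r/2}$ for the cumulants of polynomial statistics. On mesoscopic scales, He and Knowles \cite{HK20} computed the covariance of two resolvent traces beyond leading order. They found universal corrections for $\beta=1$ which are absent for $\beta=2$.

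Erd\H{o}s and Kolupaiev \cite{EK} treated all joint cumulants $\kappa_{p,q}(X)$ of $X$ and $\overline X$, on all these scales. They identified the contribution of the diagonal entries. For $\beta=2$ they showed that the third cumulants are $\cO(N^{-1/2})$ and the higher ones are $\cO(N^{-1})$, uniformly in $\eta$. For $\beta=1$ they showed that $\kappa_{2,2}(X)$ is of order $(N\eta)^{-3}$ when $\eta$ is small.

Their proof, the only one known to us, follows the zigzag strategy. A static hierarchy of cumulants handles the global scale, and dynamic hierarchies for cumulants and for expectations carry the estimates to small $\eta$. This adds a Gaussian component to $W$. It is removed by a Green function comparison with arbitrarily many matching moments, which requires a condition on the support of the entries. The complex case also uses a separate cancellation to all orders for GUE, and the constant in the real case is found by computer.

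In this paper we prove the same results working with one matrix at one scale. The cumulants of $X$ are the coefficients of an expectation tilted by $\exp(\sum_j s_jX_j)$, where the $X_j$ are resolvent traces and the $s_j$ are formal variables. We give a weight to each $s_j$ and to each centered resolvent entry, and estimate the effect of one integration by parts in the resulting norm (Lemma~\ref{lem:step}). The estimate holds for a range of weights, and we use it twice. With coarse weights it is a contraction, so the expansion may be stopped after finitely many steps. With sharp weights it says that no step increases the norm by more than a constant. This gives loop equations for the cumulants of $X$ with very small errors. The cancellation for $\beta=2$ then reduces to two identities between rational functions, and the constant for $\beta=1$ is a sum of three terms.

Several of our tools are well known. The cumulant expansion for resolvents goes back to \cite{KKP}. The closest method is that of \cite{HK20}, where polynomials in resolvent entries are expanded recursively until the local law makes them negligible; the static steps of \cite{EK} are of the same kind. The gain from an index occurring an odd number of times is a version of the unmatched index argument of Schnelli and Xu \cite{SX}; see also \cite{BH}. Integration by parts against an exponential is the characteristic function method \cite{LP,BH,LS}. Bootstrapping cumulant bounds through loop equations is standard for $\beta$-ensembles \cite{BG}, and Bourgade and Huang \cite{BoH} use approximate microscopic loop equations to prove universality, also for Wigner matrices. What we add is the weighted norm, in which a single estimate controls cumulants of every order on every scale.

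\subsection*{Notations and conventions}
We write $[k]:=\{1,\dots,k\}$ and $\langle A\rangle:=N^{-1}\Tr A$. Sums over matrix indices run over $[N]$. Both $|f|\lesssim h$ and $f=\cO(h)$ mean that $|f|/h$ is bounded by a constant independent of $N$, $z$ and the matrix indices. We always take $N$ large. Joint cumulants are denoted by $\kappa(Y_1,\dots,Y_r)$, and $\kappa_{p,q}(Y)$ is the joint cumulant of $p$ copies of $Y$ and $q$ copies of $\overline Y$.

\section{Main results}

We make one assumption on $W=W^*=(w_{ab})_{a,b=1}^N$.

\begin{assumption}\label{ass}
The entries $w_{ab}$, $a\ge b$, are independent, with $\sqrt N w_{aa}\stackrel{\dif}{=}\chi_\dif$ and $\sqrt N w_{ab}\stackrel{\dif}{=}\chi_{\rm od}$ for $a>b$. The variables $\chi_\dif,\chi_{\rm od}$ do not depend on $N$, are centered and have finite moments of all orders. Moreover, $\E\chi_\dif^2=2/\beta$ and $\E|\chi_{\rm od}|^2=1$. If $\beta=1$ then $\chi_{\rm od}$ is real, and if $\beta=2$ then $\E\chi_{\rm od}^2=0$.
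\end{assumption}

Let $\kappa_r^\dif$ be the $r$-th cumulant of $\chi_\dif$. Fix $\delta,\epsilon,C>0$ and set
\begin{gather*}
\cD:=\{E+\ii\eta:\ |E|\le2-\delta,\ N^{-1+\epsilon}\le\eta\le C\},\\
K_{p,q}(z):=\Big(-\frac{m^2}{1-m^2}\Big)^p\Big(-\frac{\overline m^2}{1-\overline m^2}\Big)^q,\qquad m=m(z).
\end{gather*}

\begin{theorem}\label{thm:main}
Let $W$ satisfy Assumption~\ref{ass}, and fix integers $p,q\ge0$ with $r:=p+q\ge3$. The following estimates on the variable \eqref{eq:X} are uniform in $z=E+\ii\eta\in\cD$.

\emph{(i)} For $\beta=1,2$,
\begin{equation}\label{eq:main1}
\kappa_{p,q}(X)=\frac{\eta^r}{N^{(r-2)/2}}K_{p,q}(z)\kappa_r^\dif+\frac1{N\eta}\,\cO\Big(\frac1{N^{(r-3)/2}}+\frac1{(N\eta)^{r-3}}\Big).
\end{equation}

\emph{(ii)} For $\beta=2$,
\begin{equation}\label{eq:main2}
|\kappa_{p,q}(X)|\lesssim\frac{\bm1_{r=3}}{\sqrt N}+\frac1N,
\end{equation}
and for $\beta=1$,
\begin{equation}\label{eq:main3}
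\kappa_{2,2}(X)=\frac{5\ii}2\Big(-\frac m{1-m^2}\Big)^3\frac1{(N\eta)^3}+\cO\Big(\frac1{(N\eta)^4}+\eta\Big).
\end{equation}
\end{theorem}

This is \cite[Theorem~2.4]{EK}, with two improvements. There is no factor $N^\xi$ in \eqref{eq:main1}, and the support condition \cite[Assumption~2.3]{EK} is not imposed. For instance, Bernoulli entries are allowed. A short additional argument recovers \cite[Theorem~2.5]{EK} in the same generality.

\begin{theorem}[One-sided cumulants]\label{thm:one}
Let $W$ satisfy Assumption~\ref{ass} and fix $p\ge3$. Uniformly in $z\in\cD$,
\[
\kappa_{p,0}(X)=\frac{\eta^p}{N^{(p-2)/2}}\Big(K_{p,0}(z)\kappa_p^\dif+\cO(N^{-1/2})\Big).
\]
\end{theorem}

\section{Proof strategy}\label{sec:strategy}

After a change of variables we state two propositions and deduce the theorems from them. The propositions are proved in Section~\ref{sec:loop}, using the expansion of Section~\ref{sec:exp}.

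\subsection{Rescaling}
Given $z=E+\ii\eta\in\cD$, put
\[
M:=N\eta,\qquad R:=\min\{M,\sqrt N\},\qquad \sigma:=\frac2\beta-1,\qquad z_\zeta:=E+\eta\zeta\quad(\zeta\in\C\setminus\R).
\]
Unless the argument is the letter $z$, we write $G(\zeta)$ and $m(\zeta)$ for the values at $z_\zeta$, and a prime denotes $\partial_\zeta$. Set
\[
g:=G-m,\qquad X(\zeta):=M\langle g(\zeta)\rangle,\qquad \ma:=\frac m{1-m^2}.
\]
Then $X=X(\ii)$ and $\overline X=X(-\ii)$. \emph{All bounds below are uniform in $z\in\cD$ and locally uniform in the rescaled spectral parameters, which range over $\C\setminus\R$.} The segment from $E$ to $z_\zeta$ stays at distance $\gtrsim1$ from $\pm2$, and $\ma^{-2}=z_\zeta^2-4$. Hence, for $\pm\Im\zeta>0$,
\begin{equation}\label{eq:m}
m'=\eta\,\ma m,\qquad m=\frac{-E\pm\ii\sqrt{4-E^2}}2+\cO(\eta),\qquad \ma=\frac{\pm\ii}{\sqrt{4-E^2}}+\cO(\eta).
\end{equation}

Let $f$ be holomorphic on $\C\setminus\R$. Its divided difference at a tuple $\bm\omega=(\omega_0,\dots,\omega_n)$ is
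\begin{equation}\label{eq:dd}
f[\bm\omega]:=\frac1{2\pi\ii}\oint\frac{f(v)\,\dif v}{(v-\omega_0)\cdots(v-\omega_n)},
\end{equation}
where the contour consists of one loop in each half-plane and encloses all $\omega_i$. For example, $f[\zeta]=f(\zeta)$, $f[\zeta,\omega]=(f(\zeta)-f(\omega))/(\zeta-\omega)$ and $f[\zeta,\zeta]=f'(\zeta)$. By \eqref{eq:dd}, a locally uniform bound on $f$ passes to its derivatives and divided differences. We use this without further comment.

Our only input from random matrix theory is the entrywise local law \cite{EYY}, in the form of \cite[Theorem~2.6]{BK}. It states that for fixed $\tau,\xi,D>0$ and large $N$,
\begin{equation}\label{eq:LL}
\mathbf P\Big(|G_{ab}(z)-\delta_{ab}m(z)|>\frac{N^\xi}{\sqrt{N|\Im z|}}\Big)\le N^{-D}
\end{equation}
for all $a,b$ and all $z$ with $|\Re z|\le\tau^{-1}$ and $N^{-1+\tau}\le|\Im z|\le\tau^{-1}$. Since $M\ge N^\epsilon$ and $|g_{ab}(\zeta)|\lesssim N$ deterministically, \eqref{eq:dd} and Minkowski's inequality give
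\begin{equation}\label{eq:LLp}
\E|g_{ab}[\bm\omega]|^n\lesssim M^{-n/4}\qquad\text{for every fixed }n\ge1.
\end{equation}

\subsection{Loop equations}
Let $\cC_r(\zeta_1,\dots,\zeta_r):=\kappa(X(\zeta_1),\dots,X(\zeta_r))$. For $r=k+1\ge1$ and $\bm\zeta=(\zeta_1,\dots,\zeta_k)$, write $\bm\zeta_I:=(\zeta_j)_{j\in I}$ and define
\begin{equation}\label{eq:B}
\begin{split}
\cB_r(\zeta,\bm\zeta):={}&\cC_{r+1}(\zeta,\zeta,\bm\zeta)+\sum_{I\subset[k]}\cC_{|I|+1}(\zeta,\bm\zeta_I)\,\cC_{r-|I|}(\zeta,\bm\zeta_{[k]\setminus I})\\
&+\sigma\,\partial_\zeta\cC_r(\zeta,\bm\zeta)+\frac2\beta\sum_{j=1}^k\partial_{\zeta_j}\frac{\cC_{r-1}(\zeta,\bm\zeta_{[k]\setminus\{j\}})-\cC_{r-1}(\bm\zeta)}{\zeta-\zeta_j}.
\end{split}
\end{equation}
Let $V(\zeta,\omega):=-\frac2\beta(\zeta-\omega)^{-2}$ if $\zeta$ and $\omega$ lie in opposite half-planes, and $V(\zeta,\omega):=0$ otherwise.

\begin{proposition}[Loop equations]\label{prop:loop}
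For every fixed $r=k+1\ge1$ we have
\begin{equation}\label{eq:size}
|\cC_r|\lesssim R^{2-r}.
\end{equation}
Moreover, with $\zeta_0:=\zeta$,
\begin{equation}\label{eq:loop}
\cC_r(\zeta,\bm\zeta)-\frac{\ma(\zeta)}M\cB_r(\zeta,\bm\zeta)=
\begin{cases}
\cO(\eta),&r=1,\\
V(\zeta,\zeta_1)+\cO(\eta),&r=2,\\
N^{1-r/2}\kappa_r^\dif\prod_{j=0}^k\big(-m'(\zeta_j)\big)+\cO(R^{3-r}/N),&r\ge3.
\end{cases}
\end{equation}
\end{proposition}

The second ingredient is needed only for Theorem~\ref{thm:one}.

\begin{proposition}\label{prop:finite}
Fix $p\ge3$. There is a finite-dimensional space $\mathcal V$, independent of $N$ and spanned by products of $m(z)$, $\ma(z)$ and their $z$-derivatives, and there are $f_N\in\mathcal V$, such that
\[
\eta^{-p}\kappa_{p,0}(X)=f_N(z)+\cO(N^{-p})\qquad\text{uniformly in }z\in\cD.
\]
\end{proposition}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
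By \eqref{eq:size}, every term in \eqref{eq:B} is $\cO(R^{3-r})$. Take $p$ spectral parameters equal to $\ii$ and $q$ equal to $-\ii$ in \eqref{eq:loop}. Since $m'=\eta m^2/(1-m^2)$ and $M\lesssim N$, we obtain \eqref{eq:main1}.

We turn to (ii). All $\cC_r$ are bounded. For $r\ge2$ this is \eqref{eq:size}. For $r=1$, \eqref{eq:LLp} gives $|\cC_1|\lesssim M^{3/4}$, and then \eqref{eq:loop} gives $|\cC_1|\lesssim1+M^{-1/4}|\cC_1|$. Put $\Delta_r:=\cC_r-\bm1_{r=2}V$. For $r\ge3$ the right side of \eqref{eq:loop} is $\cO(\eta)$, so
\begin{equation}\label{eq:Delta}
\Delta_r=\frac{\ma(\zeta)}M\cB_r+\cO(\eta)\qquad\text{for all }r\ge1.
\end{equation}

We claim that replacing each $\cC_j$ by $\bm1_{j=2}V$ turns $\cB_r$ into $\bm1_{r=2}\,\sigma\partial_\zeta V$. This is immediate unless $r=3$ and both half-planes are occupied. Up to exchanging $\zeta_1$ and $\zeta_2$ there are then two cases, in which we omit the common factor $(2/\beta)^2$. If $\zeta$ is alone in its half-plane, put $x=\zeta-\zeta_1$ and $y=\zeta-\zeta_2$. We get
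\[
2x^{-2}y^{-2}-x^{-2}y^{-2}-x^{-2}y^{-2}=0.
\]
If $\zeta_2$ is alone in its half-plane, put $x=\zeta-\zeta_2$ and $y=\zeta_1-\zeta_2$. We get
\[
\partial_y\frac{y^{-2}-x^{-2}}{x-y}-(\partial_x+\partial_y)\frac1{xy^2}=\partial_y\frac1{x^2y}-\partial_x\frac1{xy^2}=0.
\]
This proves the claim. As the $\cC_r$ are bounded, it follows that
\begin{equation}\label{eq:boot}
\Delta_r=\cO(\varepsilon)\ \text{ for all }r\quad\Longrightarrow\quad\cB_r=\bm1_{r=2}\,\sigma\partial_\zeta V+\cO(\varepsilon)\ \text{ for all }r.
\end{equation}
By \eqref{eq:Delta}, we may then replace $\varepsilon$ by $\eta+(\sigma+\varepsilon)/M$. We start from $\varepsilon=1$. Since $M\ge N^\epsilon$, a bounded number of steps gives
\begin{equation}\label{eq:Delta2}
\Delta_r=\cO(\eta+\sigma/M)\qquad\text{for all }r\ge1.
\end{equation}

\smallskip
\noindent\underline{Complex case.} Here $\sigma=0$, so $\cB_r=\cO(\eta)$ by \eqref{eq:boot} and \eqref{eq:Delta2}. For $r\ge3$, \eqref{eq:loop} now gives $|\cC_r|\lesssim N^{1-r/2}+N^{-1}$. This is \eqref{eq:main2}.

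\smallskip
\noindent\underline{Real case.} Write $\cO_j:=\cO(M^{-j}+\eta)$ and $\alpha:=\ma(\ii)/M$. By \eqref{eq:m}, $\ma(\zeta)/M=\pm\alpha+\cO(\eta)$ for $\pm\Im\zeta>0$. One more use of \eqref{eq:boot} and \eqref{eq:Delta} gives
\[
\cC_2=V\pm\alpha\,\partial_\zeta V+\cO_2,\qquad \cC_r=\cO_2\quad(r\ne2).
\]
For $r\ge4$ every term of $\cB_r$ contains a cumulant of order at least three. Hence $\cC_r=\cO_3$ for $r\ge4$.

Next, let $\zeta_1,\zeta_2$ lie in the half-plane opposite to $\zeta$, and put $x=\zeta-\zeta_1$, $y=\zeta-\zeta_2$. Then $\cC_2(\zeta,\zeta_1)=-2x^{-2}\pm4\alpha x^{-3}+\cO_2$, and \eqref{eq:Delta} gives
\begin{align*}
\cC_3(\zeta,\zeta_1,\zeta_2)&=\pm2\alpha\Big(\cC_2(\zeta,\zeta_1)\cC_2(\zeta,\zeta_2)+\frac{\cC_2(\zeta,\zeta_2)}{x^2}+\frac{\cC_2(\zeta,\zeta_1)}{y^2}\Big)+\cO_3\\
&=-8\alpha^2\,\frac{x+y}{x^3y^3}+\cO_3.
\end{align*}
Now let $\Im u>0>\Im v$, $x:=u-v$ and $h(x):=16\alpha^2x^{-5}$. The last formula says that
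\[
\cC_3(u,v,v)=-h(x)+\cO_3,\qquad \cC_3(u,u,v)=h(x)+\cO_3.
\]
Up to $\cO_3$, there are three contributions to $\cB_4(u,u,v,v)$. The sum over $I$ gives $4V(u,v)h=-8h/x^2$. The term of the last sum in \eqref{eq:B} with $\zeta_j=u$ gives $\partial_u^2\,\cC_3(u,v,v)$, that is $-h''=-30h/x^2$. The two terms with $\zeta_j=v$ give
\[
4\Big(\frac{\cC_3(u,u,v)-\cC_3(u,v,v)}{x^2}-\frac1{2x}\frac{\dif}{\dif v}\cC_3(u,v,v)\Big),\quad\text{that is}\quad 4\Big(\frac{2h}{x^2}-\frac{h'}{2x}\Big)=\frac{18h}{x^2}.
\]
The total is $-20h/x^2$, so $\cC_4(u,u,v,v)=-320\,\alpha^3x^{-7}+\cO_4$. At $u=\ii$, $v=-\ii$ this equals $-\frac{5\ii}2\alpha^3+\cO_4$, which is \eqref{eq:main3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may assume that the space $\mathcal V$ of Proposition~\ref{prop:finite} contains $K_{p,0}$. Its elements are holomorphic in the upper half-plane and bounded on the rectangle $\{|E|\le2-\delta,\ 0<\eta\le C\}$. The supremum over this rectangle and the supremum over the segment $[\ii C/2,\ii C]$ are therefore two norms on $\mathcal V$. They are equivalent because $\mathcal V$ is finite-dimensional. By \eqref{eq:main1}, the function $f_N-N^{1-p/2}\kappa_p^\dif K_{p,0}\in\mathcal V$ is $\cO(N^{(1-p)/2})$ on the segment. Hence it obeys the same bound on $\cD$.
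\end{proof}

\section{Static expansion in weighted norms}\label{sec:exp}

Fix $k\ge0$ and $\zeta_1,\dots,\zeta_k\in\C\setminus\R$. Let $\A:=\C[s_1,\dots,s_k]/(s_1^2,\dots,s_k^2)$, with basis $s_I:=\prod_{j\in I}s_j$ for $I\subset[k]$. Put $S:=\sum_js_jX(\zeta_j)$, so that $\ee^S=\prod_j(1+s_jX(\zeta_j))$. The \emph{tilted expectation} of a complex random variable $F$ is
\begin{equation}\label{eq:tilt}
\E_sF:=\frac{\E[F\ee^S]}{\E\,\ee^S}=\sum_{I\subset[k]}s_I\,\kappa\big(F,(X(\zeta_j))_{j\in I}\big)\in\A.
\end{equation}
The second equality holds because both sides equal $\partial_t\log\E\,\ee^{tF+S}$ at $t=0$. We extend $\E_s$ to be $\A$-linear.

We treat the divided differences $g_{ab}[\bm\omega]$ as formal \emph{variables}, called diagonal if $a=b$ and off-diagonal otherwise. A \emph{monomial} is a product of variables, and a \emph{polynomial} is a finite $\A$-linear combination of monomials. Its \emph{constant term} is the coefficient of the empty monomial, an element of $\A$. We regard $G_{ab}[\bm\omega]=g_{ab}[\bm\omega]+\delta_{ab}m[\bm\omega]$ as a polynomial. Implicit constants may depend on $k$, on degrees and on the lengths of the tuples $\bm\omega$, but not on the number of terms of a polynomial.

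An index is \emph{odd} in a monomial $\prod_ig_{a_ib_i}[\bm\omega_i]$ if it occurs an odd number of times in the list $a_1,b_1,a_2,b_2,\dots$. A monomial is \emph{odd} if it has an odd index. Such a monomial contains an off-diagonal variable.

We call a pair of positive numbers $(\psi,\rho)$ \emph{admissible} if, with $\phi:=\rho\psi^2$,
\begin{equation}\label{eq:adm}
\rho\psi\gtrsim1\qquad\text{and}\qquad\gamma:=\phi+\frac1{M\psi^2}+\frac\rho{\sqrt N}\lesssim1.
\end{equation}
These conditions imply
\[
\rho^{-1}\lesssim\psi\lesssim\phi\lesssim1\qquad\text{and}\qquad\theta:=\frac1{\sqrt N\psi}\lesssim1.
\]
We need two admissible pairs:
\begin{align*}
\text{\emph{sharp} weights:}\qquad&\psi=M^{-1/2},\quad\rho=R,&&\text{for which }\phi=R/M;\\
\text{\emph{coarse} weights:}\qquad&\psi=M^{-1/4},\quad\rho=M^{1/4},&&\text{for which }\phi=M^{-1/4},\ \gamma\lesssim M^{-1/4}.
\end{align*}

Give each off-diagonal variable the weight $\psi$ and each diagonal variable the weight $\phi$. For a monomial $P$, let $\|P\|$ be the product of the weights of its factors, and let
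\[
\|P\|_*:=\begin{cases}
\|P\|,&P\text{ is not odd},\\
\theta\|P\|,&P\text{ is odd of degree at least two},\\
\theta\phi\|P\|,&P\text{ is odd of degree one}.
\end{cases}
\]
For a polynomial $F=\sum c_{I,P}\,s_IP$ set $\|F\|:=\sum|c_{I,P}|\,\rho^{|I|}\|P\|$, and define $\|F\|_*$ in the same way. The norm $\|\cdot\|$ is submultiplicative, $\|F\|_*\lesssim\|F\|$, and the two norms agree on $\A$. Note that
\begin{equation}\label{eq:odd}
\|P\|_*\lesssim\phi N^{-1/2}\qquad\text{for every odd monomial }P,
\end{equation}
with equality in degree one. The goal of this section is the following bound.

\begin{proposition}[Size bound]\label{prop:size}
With the sharp weights, $\|\E_sF\|\lesssim\|F\|_*$ for every polynomial $F$.
\end{proposition}

\subsection{The expansion step}
Let $\partial_{ab}$ be the derivative in $w_{ab}$, where all $N^2$ entries are treated as independent variables, and set $\nabla_{ab}F:=\partial_{ab}F+(\partial_{ab}S)F$. The resolvent identity gives $G[\omega_0,\dots,\omega_n]=\eta^nG(\omega_0)\cdots G(\omega_n)$. Therefore
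\begin{align}
\partial_{ab}\,g_{ij}[\omega_0,\dots,\omega_n]&=-\sum_{t=0}^nG_{ia}[\omega_0,\dots,\omega_t]\,G_{bj}[\omega_t,\dots,\omega_n],\label{eq:r1}\\
\partial_{ab}S&=-\sum_{j=1}^ks_jG_{ba}[\zeta_j,\zeta_j],\label{eq:r2}\\
\frac1N\sum_cG_{ac}[\bm\omega]\,G_{cb}[\bm\omega']&=\frac1MG_{ab}[\bm\omega,\bm\omega'].\label{eq:r3}
\end{align}
The first two rules define $\partial_{ab}$ and $\nabla_{ab}$ on polynomials. Modulo two, both operators add one occurrence of $a$ and one of $b$ to each monomial. For a fixed integer $L\ge3$ put
\begin{equation}\label{eq:H}
\cH_{ac}:=\sum_{\ell=2}^L\frac1{\ell!}\sum_{\nu_1,\dots,\nu_\ell\in\{ac,ca\}}\kappa(w_{ac},w_{\nu_1},\dots,w_{\nu_\ell})\,\nabla_{\nu_1}\cdots\nabla_{\nu_\ell},
\end{equation}
where $\{ac,ca\}$ has one element if $a=c$. The coefficients of order $\ell$ are $\cO(N^{-(\ell+1)/2})$. We write $F\equiv F'$ if, for any given $D$, all coefficients of $\E_s(F-F')$ are $\cO(N^{-D})$ once $L$ is a large enough constant.

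\begin{lemma}[Cumulant expansion]\label{lem:ibp}
For every monomial $F$,
\[
w_{ac}F\equiv\frac1N(\nabla_{ca}+\sigma\nabla_{ac})F+\cH_{ac}F.
\]
\end{lemma}

This is the usual formula \cite{KKP,HK17} applied to $F\ee^S$. We include the proof in Appendix~\ref{app}.

Let $Q$ be a monomial, and let $G,g,m,\ma$ without arguments be evaluated at $\zeta$. Define the polynomial
\begin{equation}\label{eq:T}
T_{ab}:=\langle g\rangle g_{ab}Q+\frac\sigma MG'_{ab}Q-\frac1N\sum_cG_{cb}(\nabla_{ca}+\sigma\nabla_{ac})Q-\sum_c\cH_{ac}(G_{cb}Q).
\end{equation}
In the third term we carry out the sum over $c$ by \eqref{eq:r3}, using the symmetry of $G$ when $\sigma=1$. Apply Lemma~\ref{lem:ibp} to the right side of $(z_\zeta G_{ab}+\delta_{ab})Q=\sum_cw_{ac}G_{cb}Q$. We have
\begin{gather*}
\frac1N\sum_c(\partial_{ca}+\sigma\partial_{ac})G_{cb}=-\langle G\rangle G_{ab}-\frac\sigma MG'_{ab},\\
(z_\zeta+\langle G\rangle)G_{ab}+\delta_{ab}=-\frac{g_{ab}}m+\delta_{ab}m\langle g\rangle+\langle g\rangle g_{ab},
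\end{gather*}
and so $(g_{ab}-\delta_{ab}m^2\langle g\rangle)Q\equiv mT_{ab}$. Averaging over $a=b$ and substituting back, we get
\begin{equation}\label{eq:SD}
\langle g\rangle Q\equiv\frac\ma N\sum_eT_{ee},\qquad g_{ab}Q\equiv mT_{ab}+\delta_{ab}\frac{m^2\ma}N\sum_eT_{ee}.
\end{equation}

Given a nonempty monomial $P$, choose one of its factors and write $P=g_{ab}[\bm\omega]Q$. Let $\cT P$ be the divided difference at $\bm\omega$, in the variable $\zeta$, of the right side of the second relation in \eqref{eq:SD}. The error in that relation is holomorphic in $\zeta$, so
\[
P\equiv\cT P.
\]
We write $\cT P$ as a polynomial by the Leibniz rule $(fh)[\omega_0,\dots,\omega_n]=\sum_tf[\omega_0,\dots,\omega_t]\,h[\omega_t,\dots,\omega_n]$. Applied to the kernel of \eqref{eq:dd}, the same rule shows that a divided difference of $\zeta\mapsto f[\zeta,\dots,\zeta,\bm\omega']$ is a finite sum of divided differences of $f$. Thus each term is replaced by boundedly many terms which differ from it only in the spectral arguments of the variables and of the bounded factors $m[\cdot]$, $\ma[\cdot]$. Finally, we extend $\cT$ to an $\A$-linear map on polynomials without constant term.

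\begin{lemma}[One-step bound]\label{lem:step}
For every admissible pair and every nonempty monomial $P$,
\[
\|\cT P\|\lesssim\gamma\|P\|\qquad\text{and}\qquad\|\cT P\|_*\lesssim\|P\|_*.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
It suffices to treat a nonempty monomial $P$. Put $F_0:=P$ and write recursively $\cT F_{i-1}=\lambda_i+F_i$, where $\lambda_i\in\A$ is the constant term. Fix $n$ and $D$. The absolute values of the coefficients of $F_{i-1}$ sum to at most a fixed power of $N$. Choosing $L$ large enough in each step, we therefore have
\[
\E_sP=\lambda_1+\dots+\lambda_n+\E_sF_n+\cO(N^{-D})
\]
coefficientwise. This construction does not involve the weights.

With the coarse weights, Lemma~\ref{lem:step} gives $\|F_n\|\lesssim M^{-n/4}$. By \eqref{eq:LLp}, H\"older's inequality and the deterministic bound $|X(\zeta_j)|\lesssim N$, the coefficients of $\E_sF_n$ are then $\cO(N^kM^{-n/4})$. Hence, for $n\ge4(k+D)/\epsilon$,
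\begin{equation}\label{eq:finite}
\E_sP=\lambda_1+\dots+\lambda_n+\cO(N^{-D}).
\end{equation}
With the sharp weights, Lemma~\ref{lem:step} gives $\|\lambda_i\|+\|F_i\|_*\lesssim\|P\|_*$ for all $i\le n$. Since $\|P\|_*$ is bounded below by a fixed power of $N^{-1}$, the proposition follows by taking $D$ large.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:step}}
We first estimate the operators $\cH_{ac}$. Here $\partial$ stands for either of $\partial_{ac},\partial_{ca}$, and $\nabla$ for either of $\nabla_{ac},\nabla_{ca}$; the choice may differ between factors. By \eqref{eq:r1}, $\partial$ replaces a variable, of weight $\gtrsim\rho^{-1}$, by a polynomial of bounded norm. By \eqref{eq:r2}, all derivatives of $S$ have norm $\cO(\rho)$. Thus
\begin{equation}\label{eq:crude}
\|\partial F\|+\|\nabla F\|\lesssim\rho\|F\|,\qquad\text{and}\qquad\|\partial S\|\lesssim\rho\psi\quad\text{if }a\ne c.
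\end{equation}
As $\rho\lesssim\sqrt N$, each further derivative in \eqref{eq:H} is paid for by its factor $N^{-1/2}$. In particular,
\begin{equation}\label{eq:Hcrude}
\|\cH_{ac}F\|\lesssim N^{-3/2}\max\|\nabla^2F\|\lesssim\gamma N^{-1/2}\|F\|,
\end{equation}
where the maximum is over the choices of $\nabla$. When $c$ is a new index we can do better.

\begin{lemma}\label{lem:H}
Let $(\psi,\rho)$ be admissible and $c\notin\{a,b\}$. If $c$ does not occur in the monomial $Q$, then
\begin{equation}\label{eq:H1}
\|\cH_{ac}(G_{cb}Q)\|\lesssim\gamma N^{-1}\psi\|Q\|.
\end{equation}
Moreover, there is $\mu_{ac}\in\A$, of degree at most one in $s$ and with bounded coefficients, such that
\begin{equation}\label{eq:H2}
\|\cH_{ac}G_{cb}-\delta_{ab}N^{-2}\mu_{ac}\|_*\lesssim N^{-2}\rho\phi.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating a factor of $Q$ creates an off-diagonal variable with index $c$, so $\|\partial Q\|\lesssim\|Q\|$. Together with \eqref{eq:crude} and $\|\partial S\|^2\lesssim\rho\phi$, this gives $\|\nabla Q\|\lesssim\rho\psi\|Q\|$ and $\|\nabla^2Q\|\lesssim\rho\|Q\|$. Now $\nabla^2(G_{cb}Q)$ is a sum of terms
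\[
G_{cb}\nabla^2Q,\qquad(\partial G_{cb})\nabla Q,\qquad(\partial^2G_{cb})Q.
\]
Since $\|G_{cb}\|=\psi$ and the derivatives of $G_{cb}$ have bounded norm, each term has norm $\cO(\rho\psi\|Q\|)$. The first inequality in \eqref{eq:Hcrude} yields \eqref{eq:H1}.

For \eqref{eq:H2}, expand $\nabla^\ell G_{cb}$ into products of derivatives of $G_{cb}$ and of $S$. The products containing at most one derivative of $S$ consist of boundedly many monomials, whose coefficients are bounded and of degree at most one in $s$. These coefficients have norm $\cO(\rho)$.

\smallskip
\noindent\underline{$\ell=2$.} The index $c$ is odd in every monomial. By \eqref{eq:odd}, the products just described have $*$-norm $\cO(\rho\phi N^{-1/2})$. The remaining product $(\partial S)^2G_{cb}$ has $*$-norm $\cO(\theta\rho^2\psi^3)$, which is the same bound.

\smallskip
\noindent\underline{$\ell=3$.} Apart from their constant term $\mu$, the products just described have norm $\cO(\rho\phi)$. If $a\ne b$, then $b$ is odd in every monomial, so $\mu=0$. The remaining products are
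\[
(\partial S)^2\,\partial G_{cb},\qquad(\partial S)(\partial^2S)\,G_{cb},\qquad(\partial S)^3G_{cb}.
\]
Their norms are $\cO(\rho^2\psi^2+\rho^3\psi^4)=\cO(\rho\phi)$. Hence $\|\nabla^3G_{cb}-\mu\|\lesssim\rho\phi$.

\smallskip
\noindent\underline{$\ell\ge4$.} We have $\|\nabla\mu\|=\|\mu\,\partial S\|\lesssim\rho^2\psi\lesssim\rho^2\phi$. The previous case and \eqref{eq:crude} give $\|\nabla^\ell G_{cb}\|\lesssim\rho^{\ell-2}\phi$.

\smallskip
Multiplying these bounds by $N^{-(\ell+1)/2}$ and summing proves \eqref{eq:H2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Our estimates are termwise and use only the boundedness of the factors $m[\cdot]$, $\ma[\cdot]$. They are therefore unaffected by the divided difference in the definition of $\cT$, and we may take $P=g_{ab}Q$. If $a=b$, every monomial $g_{ee}Q$ has the same two norms as $P$. So it suffices to prove both bounds for $T_{ab}$. Write
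\[
T_{ab}=T^{\rm G}+T^{\rm new}+T^{\rm old}.
\]
Here $T^{\rm G}$ consists of the first three terms of \eqref{eq:T}. The parts $T^{\rm new}$ and $T^{\rm old}$ collect the terms of the last sum for which $c$ does not occur in $P$, respectively occurs in $P$.

The first term of $T^{\rm G}$ has norm $\phi\|P\|$. The second term, and the part of the third that contains $\partial S$, have the form $M^{-1}G_{ab}[\cdot]\,Q$ with coefficients of norm $\cO(\rho)$. Since $\|G_{ab}[\cdot]\|\lesssim\|g_{ab}\|/\phi$, their norm is $\cO(\|P\|/(M\psi^2))$. In the rest of the third term, two factors $g_{ab}\,g_{ij}[\cdot]$ of $P$ are replaced by $M^{-1}G_{ib}[\cdot]G_{aj}[\cdot]$ or $M^{-1}G_{ia}[\cdot]G_{jb}[\cdot]$. This also gives norm $\cO(\|P\|/(M\psi^2))$. For $T^{\rm new}$ we use \eqref{eq:H1}, and for the boundedly many terms of $T^{\rm old}$ we use \eqref{eq:Hcrude}. Since $\psi\|Q\|\lesssim\|P\|$, we obtain
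\begin{equation}\label{eq:three}
\|T^{\rm G}\|+\|T^{\rm new}\|\lesssim\gamma\|P\|,\qquad\|T^{\rm old}\|\lesssim\gamma\theta\|P\|.
\end{equation}
This proves the first bound of the lemma, and also the second if $P$ is not odd.

Let $P$ be odd of degree at least two. The monomials of $T^{\rm G}$ have the same odd indices as $P$. So do those of $\nabla^\ell(G_{cb}Q)$ for odd $\ell$, while for even $\ell$ a new index $c$ is itself odd. Thus all monomials of $T^{\rm G}$ and $T^{\rm new}$ are odd, and \eqref{eq:three} gives $\|T_{ab}\|_*\lesssim\theta\|P\|=\|P\|_*$.

Finally, let $Q=1$ and $a\ne b$, so that $\|P\|_*=\phi N^{-1/2}$. Then $T^{\rm G}$ is a combination of odd monomials whose coefficients have total norm $\cO(1+\rho/M)=\cO(1)$, and \eqref{eq:odd} applies. By \eqref{eq:H2}, $\|T^{\rm new}\|_*\lesssim\rho\phi/N\lesssim\phi N^{-1/2}$. For $c\in\{a,b\}$ every monomial of $\nabla G_{cb}$ contains an off-diagonal variable, so $\|\nabla G_{cb}\|\lesssim\rho\psi$. By \eqref{eq:crude} and \eqref{eq:Hcrude}, $\|T^{\rm old}\|\lesssim N^{-3/2}\rho^2\psi\lesssim\phi N^{-1/2}$.
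\end{proof}

\section{Loop equations: proofs of Propositions~\ref{prop:loop} and~\ref{prop:finite}}\label{sec:loop}

\subsection{Proof of Proposition~\ref{prop:loop}}
We use the sharp weights. For a polynomial $F$, let $\Lambda(F)$ be the coefficient of $s_{[k]}$ in $\E_sF$. Proposition~\ref{prop:size} gives
\begin{equation}\label{eq:Lambda}
|\Lambda(F)|\lesssim R^{-k}\|F\|_*.
\end{equation}
By \eqref{eq:tilt}, $\Lambda(X(\zeta))=\cC_r(\zeta,\bm\zeta)$. Since $\|X(\zeta)\|_*=M\phi=R$, this proves \eqref{eq:size}.

Now take $Q=1$ and a large $L>k$ in the first relation of \eqref{eq:SD}, and multiply by $M$. With $U(\zeta):=\eta\Tr G(\zeta)=X(\zeta)+Mm(\zeta)$, we get
\begin{equation}\label{eq:trace}
X(\zeta)\equiv\frac\ma M\Big(X(\zeta)^2+\sigma U'(\zeta)+\frac2\beta\sum_{j=1}^ks_jU[\zeta,\zeta_j,\zeta_j]\Big)-\eta\,\ma\sum_{a,c}\cH_{ac}G_{ca}.
\end{equation}
We apply $\Lambda$ to both sides. The tilted variance $\E_sX(\zeta)^2-(\E_sX(\zeta))^2$ equals $\partial_t^2\log\E\,\ee^{tX(\zeta)+S}$ at $t=0$. Hence $\Lambda(X(\zeta)^2)$ is the first line of \eqref{eq:B}. The part $X$ of $U$ gives the second line. By \eqref{eq:m}, the part $Mm$ of $U$ contributes
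\[
\sigma\ma m'=\cO(\eta)\quad\text{if }k=0,\qquad\frac2\beta\,\ma\,m[\zeta,\zeta_1,\zeta_1]=V(\zeta,\zeta_1)+\cO(\eta)\quad\text{if }k=1,
\]
and nothing if $k\ge2$. It remains to evaluate the last sum in \eqref{eq:trace}.

If $k=0$, then $\nabla=\partial$, and $\partial^\ell G_{ca}$ has bounded norm. For $a\ne c$ the monomials of $\partial^2G_{ca}$ are odd, so \eqref{eq:odd} gives $\|\cH_{ac}G_{ca}\|_*\lesssim N^{-2}$. Also $\|\cH_{aa}G_{aa}\|\lesssim N^{-3/2}$. By \eqref{eq:Lambda} the total contribution is $\cO(\eta)$. From now on let $k\ge1$, and note that $\eta R\phi=R^2/N$.

\smallskip
\noindent\underline{$a\ne c$.} We use \eqref{eq:H2} with $b=a$. The terms $\mu_{ac}$ contribute $\cO(\eta)$ if $k=1$, and nothing if $k\ge2$. By \eqref{eq:Lambda}, the rest contributes $\cO(R^{-k}\eta R\phi)=\cO(R^{3-r}/N)$.

\smallskip
\noindent\underline{$a=c$.} These terms are
\[
-\eta\,\ma\sum_a\sum_{\ell=2}^L\frac{\kappa^\dif_{\ell+1}}{\ell!\,N^{(\ell+1)/2}}\nabla_{aa}^\ell G_{aa}.
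\]
The polynomial $\nabla_{aa}^\ell G_{aa}$ has boundedly many terms, bounded coefficients, and degree at most $\ell$ in $s$. Its nonconstant part thus has norm $\cO(R^\ell\phi)$. Since $R\le\sqrt N$, this part contributes
\[
\cO\big(R^{-k}\eta N^{(1-\ell)/2}R^\ell\phi\big)=\cO(R^{3-r}/N).
\]
The constant term contributes nothing for $\ell<k$. For $\ell>k$ it contributes $\cO(\eta N^{-k/2})$, which is $\cO(\eta)$ if $k=1$ and $\cO(R^{3-r}/N)$ if $k\ge2$. For $\ell=k\ge2$ only the product $(\partial_{aa}S)^kG_{aa}$ matters. Its constant term is $k!\,s_{[k]}\,m(\zeta)\prod_{j=1}^k(-m'(\zeta_j))$. Since $\eta\,\ma m=m'$, it contributes exactly
\[
N^{1-r/2}\kappa_r^\dif\prod_{j=0}^k\big(-m'(\zeta_j)\big).
\]
For $r=2$ we have $R^{3-r}/N\le\eta$. This proves \eqref{eq:loop} in all cases.\hfill\qed

\subsection{Proof of Proposition~\ref{prop:finite}}
Take $k=p-1$ and all spectral parameters equal to $\ii$. Apply \eqref{eq:finite} with $D=2p$ to each monomial $g_{aa}(\ii)$, making the same choices in the expansion for all $z\in\cD$. A divided difference with $n+1$ arguments is now $\eta^n\partial_z^n/n!$. In terms of the variables $\partial_z^ng_{ab}$ and $t_j:=\eta s_j$, the rules \eqref{eq:r1}--\eqref{eq:r3} and the map $\cT$ depend on $z$ only through $m(z)$, $\ma(z)$ and their $z$-derivatives.

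Each $\lambda_i$ in \eqref{eq:finite} is therefore a polynomial in these functions and in the $t_j$, with coefficients independent of $z$. Its degree and the orders of the derivatives are bounded independently of $N$. The coefficient of $t_1\cdots t_k$ in $\sum_a\E_sg_{aa}(\ii)$ is $\eta^{-p}\kappa_{p,0}(X)$, and the error in this coefficient is $\cO(N\eta^{-k}N^{-2p})=\cO(N^{-p})$. This proves the proposition.\hfill\qed

\appendix

\section{Proof of Lemma~\ref{lem:ibp}}\label{app}

Let $f$ be a coefficient of $F\ee^S$. It is a polynomial of bounded degree in the entries of boundedly many resolvents $G(\omega)$. The absolute values of its coefficients sum to $\cO(N^A)$, with $A$ independent of $L$. We claim that
\begin{equation}\label{eq:cumexp}
\E[w_{ac}f]=\sum_{\ell=1}^L\frac1{\ell!}\sum_{\nu_1,\dots,\nu_\ell\in\{ac,ca\}}\kappa(w_{ac},w_{\nu_1},\dots,w_{\nu_\ell})\,\E[\partial_{\nu_1}\cdots\partial_{\nu_\ell}f]+\cO(N^{A-L/2-1}).
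\end{equation}

For $t\in[0,1]$, let $W^t$ be $W$ with the entries $ac$ and $ca$ multiplied by $t$. Let $\widetilde f$ be the Taylor polynomial of $f$ of degree $L$ in these entries, taken at $W^0$. Since $W^0$ is independent of $w_{ac}$, the moment-cumulant recursion shows that \eqref{eq:cumexp} holds for $\widetilde f$ with no error.

By \eqref{eq:LL} and Assumption~\ref{ass}, outside an event of probability smaller than any power of $N^{-1}$, we have $|w_{ac}|\le N^{-1/4}$ and all entries of our resolvents are at most $2$ in modulus. The resolvent identity then bounds the entries of the corresponding resolvents of $W^t$ by $4$, for all $t\in[0,1]$. By Taylor's formula, a derivative of order $\ell\le L$ of $f-\widetilde f$ is then $\cO(N^A|w_{ac}|^{L+1-\ell})$. The exceptional event is negligible, because the resolvents of $W^t$ always have norm $\cO(N)$. Taking expectations proves \eqref{eq:cumexp}.

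By Assumption~\ref{ass}, the term $\ell=1$ in \eqref{eq:cumexp} equals $N^{-1}\E(\partial_{ca}+\sigma\partial_{ac})f$, also when $a=c$. Finally, $\partial_\nu(F\ee^S)=(\nabla_\nu F)\ee^S$, and the coefficients of $1/\E\,\ee^S$ are $\cO(N^k)$. The lemma follows by taking $L$ large.\hfill\qed

\end{document}
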